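\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}

\def\R{\mathbb{R}}

\begin{document}

\title{Reflections and a family of transversely nonsimple knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Khandhawit and Ng that a
two-parameter family of prime knots, beginning with $10_{132}$, is
transversely nonsimple. The transverse representatives are told apart
by asking whether a braid can be colored by linear reflections. The only
input from contact topology is the Transverse Markov Theorem.
\end{abstract}

\maketitle

\section{Introduction}

A knot type is \textit{transversely nonsimple} if it has two transverse
representatives in standard contact $\R^3$ that share a self-linking
number but are not transversely isotopic. The first examples came from
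braid foliations \cite{BM} and convex surfaces \cite{EH}. Many later
ones came from the invariant $\widehat{\theta}$ in knot Floer homology
\cite{OST}, which Ng, Ozsv\'ath, and Thurston \cite{NOT} evaluated by
computer to show that the mirror of $10_{132}$ is nonsimple. Extending
a suggestion of Matsuda, Khandhawit and Ng placed this example in an
infinite family.

\begin{theorem}[\cite{KN}]
\label{thm:main}
Let $a,b\geq 0$. The closures of the $4$-braids
\begin{align*}
B_1(a,b) &= \sigma_3\sigma_2^{-2}\sigma_3^{2a+2}\sigma_2\sigma_3^{-1}
\sigma_1^{-1}\sigma_2\sigma_1^{2b+2}, \\
B_2(a,b) &= \sigma_3\sigma_2^{-2}\sigma_3^{2a+2}\sigma_2\sigma_3^{-1}
\sigma_1^{2b+2}\sigma_2\sigma_1^{-1},
\end{align*}
which differ by a negative flype, have the same knot type and
self-linking number but are not transversely isotopic. This knot type is
prime and transversely nonsimple.
\end{theorem}

The proof in \cite{KN} converts both braids into grid diagrams. It shows
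that $\widehat{\theta}$ vanishes for the first by exhibiting a
null-homology, and that it survives for the second by enumerating $22$
grid states and row reducing. Primality is deduced from the additivity
of braid index and from HOMFLY-PT calculations. Baldwin's naturality
theorem \cite{Bal} reduces the nonvanishing statement to the case
$a=b=0$, but still rests on the construction and invariance of
$\widehat{\theta}$.

Here we replace Floer homology and grid diagrams by linear algebra. The
braid group acts on tuples $(s_1,\dots,s_n)$ of reflections of $\R^n$.
We call a tuple a \textit{coloring} of a braid if the braid acts on it as
conjugation by $1-s_1\cdots s_n$. We check directly that having a
coloring is a transverse invariant, and then that $B_2(a,b)$ has one
while $B_1(a,b)$ does not. The parameters $a$ and $b$ only determine
two angles in the coloring. Primality is read off from the branched
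double cover.

The idea of the invariant comes from transverse homology
\cite{EENS,Ng}. We arrived at the definition by rewriting, in terms of
reflections, the equations for an augmentation of Ng's algebra
$\widehat{\mathit{HT}}_0$ at $\mu=1$. Colorings should therefore be seen
as a small piece of that theory, although we neither prove nor use a
comparison. Ng \cite{Ng} used $\widehat{\mathit{HT}}_0$ and a computer to
treat ten knot types, including the mirror of $10_{132}$, and suggested
that a suitable interpretation of it might handle general families. For
topological knots, the passage from augmentations to representations by
pseudo-reflections is due to Ng \cite{NgSurvey} and Cornwell \cite{Cor}.

Section~\ref{sec:colorings} defines colorings and proves invariance, and
Section~\ref{sec:proof} proves Theorem~\ref{thm:main}.

\section{Braids, Reflections, and Transverse Knots}
\label{sec:colorings}

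\subsection{Braids and transverse knots}

The closure of an $n$-braid is a transverse link whose self-linking
number is the exponent sum minus $n$. The positive and negative
\textit{stabilizations} of an $n$-braid $\beta$ are the $(n+1)$-braids
$\beta\sigma_n^{\pm1}$.

\begin{proposition}[Transverse Markov Theorem \cite{OSh,Wr}]
\label{prop:markov}
Two braids have transversely isotopic closures exactly when one can be
turned into the other by conjugations, positive stabilizations, and
their inverses.
\end{proposition}

Conjugation by the half twist reverses the order of the strands, so we
may equally stabilize on the left. Thus if $Z$ is an $(n-1)$-braid written
in the generators $\sigma_2,\dots,\sigma_{n-1}$, we regard $\sigma_1Z$ as
its positive stabilization.

We also recall the standard fact about flypes (cf.\ \cite{BM}). Put
$x=\sigma_{n-1}$ and $z=\sigma_n$, let $u,w$ be words in
$\sigma_1,\dots,\sigma_{n-2}$, and let $\epsilon=\pm1$. A \textit{flype}
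of sign $\epsilon$ replaces $x^m u x^\epsilon w$ by $x^\epsilon u x^m w$.
Writing $\sim$ for conjugacy, we have
\[
x^{m-\epsilon}z^\epsilon x^\epsilon u x^\epsilon w
= z^\epsilon x^\epsilon u z^{m-\epsilon}x^\epsilon w
\sim x^\epsilon u z^{m-\epsilon}x^\epsilon z^\epsilon w
= x^\epsilon u x^\epsilon z^\epsilon x^{m-\epsilon}w .
\]
Deleting $z^\epsilon$ from the first and last words is a destabilization
of sign $\epsilon$ and leaves the two sides of the flype. Hence every
flype preserves knot type and self-linking number, and a positive flype
preserves transverse type. The same holds for flypes on the left.

\subsection{Colorings}

A \textit{reflection} of a real vector space $V$ is a linear map
$1-v\alpha\colon x\mapsto x-\alpha(x)v$, where $v\in V$, $\alpha\in V^*$,
and $\alpha(v)=2$. Its \textit{root} $v$ and \textit{coroot} $\alpha$ are
determined up to the rescaling $(cv,c^{-1}\alpha)$. No inner product is
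involved. Conjugating by a reflection $r$ changes the root to $rv$.

Braids on $n$ strands act on the right on $n$-tuples $s=(s_1,\dots,s_n)$
of reflections by the Hurwitz action
\[
\sigma_i\colon (s_i,s_{i+1})\mapsto(s_is_{i+1}s_i,\,s_i),\qquad
\sigma_i^{-1}\colon (s_i,s_{i+1})\mapsto(s_{i+1},\,s_{i+1}s_is_{i+1}),
\]
the other entries being unchanged. This action commutes with
simultaneous conjugation. It preserves the span of the roots and the
product $M=s_1\cdots s_n$. We always write $v_i,\alpha_i$ for the root and
coroot of $s_i$, and $g=1-M$. Telescoping gives the classical identity
(cf.\ \cite{Cox})
\begin{equation}
\label{eq:g}
g=\sum_{i=1}^n v_i\,(\alpha_i s_{i+1}\cdots s_n).
\end{equation}

Suppose that $\dim V=n$. If $g$ is invertible, we call the tuple
$g^{-1}sg=(g^{-1}s_ig)_i$ the \textit{shift} of $s$; in this case the $v_i$
form a basis, by \eqref{eq:g}. A \textit{coloring} of an $n$-braid $\beta$ is
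a tuple $s$ whose shift is defined and equal to $s\cdot\beta$.

\begin{proposition}
\label{prop:linear}
Suppose that the roots of $s$ form a basis of $V$.
\begin{enumerate}
\item[(a)] The tuple $s$ is determined by $M$ and the lines $\R v_i$.
\item[(b)] We have $gx\in\R v_i$ if and only if $\alpha_j(x)=0$ for all
$j>i$ and $\alpha_j(s_ix)=0$ for all $j<i$.
\item[(c)] A tuple with product $M$ and roots $x_1,\dots,x_n$ is the shift
of $s$ if and only if each $gx_i$ is a nonzero multiple of $v_i$.
\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{eq:g}, the coefficient of $v_j$ in $gx$ is
$\alpha_j(s_{j+1}\cdots s_nx)$. Reading these coefficients in the order
$j=n,n-1,\dots,1$ proves (a) and (b). The condition in (c) implies that $g$
is invertible. Since $g^{-1}sg$ has product $M$ and roots $g^{-1}v_i$, (c)
follows from (a).
\end{proof}

For example, the $2$-braid $\sigma_1^{-1}$ has no coloring: here
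$x_1=v_2$, while (b) and (c) would require $\alpha_2(x_1)=0$.

\subsection{Removing a strand}

Consider an $n$-braid $AZ$, where $Z$ does not involve $\sigma_1$. Let $s$
be an $n$-tuple whose roots form a basis of $V$, and write
$s\cdot A=(t_1,\dots,t_n)$. Let $y$ be a root of $t_1$ and let $W$ be the span
of the roots of $t_2,\dots,t_n$, so that $V=\R y\oplus W$. We identify $W$
with $\bar V=V/\R y$ and denote images in $\bar V$ by bars. Restricting
$t_2,\dots,t_n$ to $W$ gives a tuple $\bar t$ of reflections of $\bar V$.
Under the condition
\begin{equation}
\label{eq:star}
\alpha_2(y)=\cdots=\alpha_n(y)=0
\qquad\text{and}\qquad \alpha_1(t_1W)=0,
\end{equation}
the reflections $s_2,\dots,s_n$ descend to a second tuple $\bar s$ of
reflections of $\bar V$.

\begin{proposition}
\label{prop:remove}
Every coloring of $AZ$ satisfies \eqref{eq:star}. If $s$ satisfies
\eqref{eq:star}, then $\bar s$ and $\bar t$ have the same product. If in
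addition the roots of $\bar s$ are independent, then $s$ is a coloring of
$AZ$ if and only if $\bar t\cdot Z$ is the shift of $\bar s$.
\end{proposition}

\begin{proof}
Put $N=s_2\cdots s_n=s_1M$, and let $U$ be the span of $v_2,\dots,v_n$. Then
\[
gx=(1-N)x-\alpha_1(Mx)\,v_1,\qquad (1-N)x\in U.
\]
Since $MW=t_1W$, this formula and Proposition~\ref{prop:linear}(b) show
that \eqref{eq:star} is equivalent to $gy\in\R v_1$ and $gW\subset U$. The
roots of $s\cdot AZ$ are $y$ and a basis $x_2,\dots,x_n$ of $W$, so
colorings satisfy \eqref{eq:star}.

Now assume \eqref{eq:star}. As $y$ and $t_1W$ span $V$, we have
$\alpha_1(y)\neq0$, and so $gy=\alpha_1(y)v_1\neq 0$. For $x\in W$ we have
$Nx=Mx\equiv t_2\cdots t_nx \pmod{y}$. Thus the two products agree, and
$g\colon W\to U$ induces $\bar g=1-\bar s_2\cdots\bar s_n$ on $\bar V$. If the
roots of $\bar s$ are independent, then $U\to\bar V$ is an isomorphism.
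Hence $gx_i$ is a nonzero multiple of $v_i$ exactly when $\bar g\bar x_i$
is a nonzero multiple of $\bar v_i$. The $\bar x_i$ are the roots of
$\bar t\cdot Z$, so Proposition~\ref{prop:linear}(c) completes the proof.
\end{proof}

\begin{proposition}
\label{prop:invariance}
If two braids have transversely isotopic closures and one has a
coloring, then so does the other.
\end{proposition}

\begin{proof}
If $s$ colors $\beta$, then $s\cdot\gamma$ colors $\gamma^{-1}\beta\gamma$.
By Proposition~\ref{prop:markov} it remains to compare $Z$ with
$\sigma_1Z$. We use Proposition~\ref{prop:remove} with $A=\sigma_1$, for
which $t=(s_1s_2s_1,s_1,s_3,\dots,s_n)$.

Let $s$ color $\sigma_1Z$. Then $y=s_1v_2=v_2-cv_1$ for some $c$, and $c\neq0$
because $\alpha_2(y)=0$. So $\bar s$ and $\bar t$ have the same root lines as
well as the same product. Therefore $\bar s=\bar t$, and this tuple
colors $Z$.

Conversely, let $r=(1-w_i\alpha_i)_{i=2}^n$ color $Z$ on a space $W$. Put
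$V=\R y\oplus W$, extend the $\alpha_i$ by $\alpha_i(y)=0$, and define
$\eta\in V^*$ by $\eta(y)=1$ and $\eta(W)=0$. Set
\[
s_1=1-w_2(\alpha_2+\eta),\quad s_2=1-(w_2-y)\alpha_2,\quad
s_i=1-w_i\alpha_i\ \ (i>2).
\]
The roots form a basis, $t_1$ has root $s_1(w_2-y)=-y$, and the other
roots of $t$ span $W$. Moreover $\alpha_1t_1=-\alpha_1s_2s_1=-\eta$, so
\eqref{eq:star} holds. Since $\bar s=\bar t=r$, the tuple $s$ colors
$\sigma_1Z$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}

The braids $B_1(a,b)$ and $B_2(a,b)$ differ by a negative flype on the
left, so their closures have the same topological type and self-linking
number. Put $p=2a+2$, $q=2b+2$, and
\[
Z=\sigma_3^2\sigma_2\sigma_3^{-3},\qquad
C_1=\sigma_1^{-1}\sigma_2^p\sigma_1^q\,Z,\qquad
C_2=\sigma_1^q\sigma_2^p\sigma_1^{-1}\,Z .
\]

\begin{proposition}
\label{prop:normal}
For $i=1,2$, the closures of $B_i(a,b)$ and $C_i$ are transversely
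isotopic.
\end{proposition}

\begin{proof}
Let $(k,l)=(-1,q)$ for $i=1$ and $(k,l)=(q,-1)$ for $i=2$. Move the first
letter of $B_i(a,b)$ to the end and use
$\sigma_3^{-1}\sigma_2\sigma_3=\sigma_2\sigma_3\sigma_2^{-1}$ to obtain
$\sigma_2^{-2}\sigma_3^p\sigma_2\sigma_1^k\sigma_2\sigma_3\sigma_2^{-1}\sigma_1^l$.
A positive flype exchanges $\sigma_3^p$ and $\sigma_3$, giving
\[
(\sigma_2^{-2}\sigma_3\sigma_2)\,\sigma_1^k\,
(\sigma_2\sigma_3^p\sigma_2^{-1})\,\sigma_1^l
=(\sigma_3\sigma_2\sigma_3^{-2})\,\sigma_1^k\,
(\sigma_3^{-1}\sigma_2^p\sigma_3)\,\sigma_1^l
\sim\sigma_1^k\sigma_2^p\sigma_1^l\,Z. \qedhere
\]
\end{proof}

\begin{proposition}
\label{prop:prime}
The closure $K$ of $C_2$ is a prime knot.
\end{proposition}

\begin{proof}
The braid $C_2$ induces the same permutation as
$\sigma_1\sigma_2\sigma_3$, so $K$ is a knot. Draw the closed braid on $S^2$
and use Conway's notation \cite{Con}, in which a twist region
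$\sigma_i^k$ is the rational tangle $[1/k]$. The two $\sigma_1$ regions are
joined by the two arcs in position $1$ and form the rational tangle
$L=[1/q]+[-1]=[(1-q)/q]$. The two $\sigma_3$ regions likewise form the
Montesinos tangle $L'=[1/2]+[-1/3]$. The four pieces $\sigma_2^p$, $L$,
$\sigma_2$, $L'$ lie in a ring, each joined to the next by two arcs, with $L$
and $L'$ rotated by a quarter turn. Thus $K$ is the union of $L'$ and the
Montesinos tangle $[1/p]+[q/(q-1)]+[1]$. Adding fractions around the ring
gives
\[
\det K=p(q-1)\left|\frac1p+\frac q{q-1}+1-6\right|=16ab+6a+14b+5,
\]
so $K$ is nontrivial.

By \cite{Mon}, the branched double cover $\Sigma(K)$ is the union along a
torus of two Seifert fibered spaces $Y_1,Y_2$ over the disk, with fibers of
multiplicities $(2,3)$ and $(p,q-1)$ respectively. If $q>2$, both pieces are
irreducible with incompressible boundary, so $\Sigma(K)$ is irreducible. If
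$q=2$, then $Y_2$ is a solid torus and $\Sigma(K)$ is a Dehn filling of $Y_1$.
Such a filling is either $L(2,1)\#L(3,1)$ or Seifert fibered over $S^2$
\cite{Heil}, and in the second case it is irreducible unless it is
$S^1\times S^2$ \cite[Chapter VI]{Jaco}. Since $H_1(\Sigma(K))$ has odd
order, $\Sigma(K)$ is again irreducible.

If $K=K_1\#K_2$, then $\Sigma(K)=\Sigma(K_1)\#\Sigma(K_2)$, so some
$\Sigma(K_i)$ is $S^3$. The only knot with branched double cover $S^3$ is the
unknot \cite{Wal}.
\end{proof}

We now apply Proposition~\ref{prop:remove} to $C_1$ and $C_2$. The braid
$Z$ acts on triples $(P,Q,R)$ occupying positions $2,3,4$. Write
$v_P,\alpha_P$, and so on, for roots and coroots, and put $S=QRQ$. Then
$\sigma_3^2\sigma_2$ carries $(P,Q,R)$ to a triple whose first root is
$PQRv_Q$ and whose other entries are $P,S$. Consequently the roots of
$(P,Q,R)\cdot Z$ are
\begin{equation}
\label{eq:roots}
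x_2=PQR\,v_Q,\qquad x_3=SPQ\,v_R,\qquad x_4=SPS\,v_P .
\end{equation}

\begin{proposition}
\label{prop:c1}
The braid $C_1$ has no coloring.
\end{proposition}

\begin{proof}
Suppose that $s$ is a coloring. Take $A=\sigma_1^{-1}\sigma_2^p\sigma_1^q$ in
Proposition~\ref{prop:remove} and write $\bar t=(P,Q,R)$. Since $t_4=s_4$, we
have $R=\bar s_4$, and hence $PQ=\bar s_2\bar s_3$.

The first entry of $s\cdot\sigma_1^{-1}\sigma_2^p$ is $s_2$, so $v_2$ lies in
the span of the roots of $t_1$ and $t_2$. As $\bar v_2\neq0$, we may take
$v_P=\bar v_2$. The equation $PQ=\bar s_2\bar s_3$ then gives
$\alpha_Q(x)v_Q\equiv\alpha_3(x)\bar v_3\pmod{v_P}$ for all $x$. After
rescaling,
\[
\alpha_Q=\alpha_3,\qquad v_Q=\bar v_3+cv_P
\]
for some $c\in\R$. In particular the roots of $\bar s$ are independent, so
$\bar t\cdot Z$ is the shift of $\bar s$.

If $c=0$, then $\bar t=\bar s$ colors the $3$-braid $Z$. But $Z$ is conjugate to
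$\sigma_2\sigma_3^{-1}$, the positive stabilization of a $2$-braid that we
have seen has no coloring. This contradicts
Proposition~\ref{prop:invariance}.

So $c\neq0$. Write $\alpha=\alpha_Q$. From $\alpha(v_Q)=\alpha(\bar v_3)=2$ we
get $\alpha(v_P)=0$, so that $\alpha P=\alpha$ and $Qv_P=v_P$; also
$\alpha Q=-\alpha$. By Proposition~\ref{prop:linear}, the vectors
\eqref{eq:roots} satisfy
\[
\alpha(x_2)=0,\qquad \alpha(Rx_4)=0,\qquad \alpha_R(x_2)=0 .
\]
The first equation says that $\alpha(Rv_Q)=0$. It follows that
\[
\alpha(v_R)\,\alpha_R(v_Q)=2,\qquad QRv_Q=Rv_Q,\qquad \alpha RQ=\alpha R .
\]
Hence $\alpha RS=\alpha RQRQ=-\alpha$, and the second equation becomes
\[
0=-\alpha(Sv_P)=\alpha(Rv_P)=-\alpha(v_R)\,\alpha_R(v_P).
\]
Thus $\alpha_RP=\alpha_R$. The third equation now reads
$0=\alpha_R(Rv_Q)=-\alpha_R(v_Q)$, which contradicts
$\alpha(v_R)\alpha_R(v_Q)=2$.
\end{proof}

\begin{proposition}
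\label{prop:c2}
The braid $C_2$ has a coloring.
\end{proposition}

\begin{proof}
We first write down the triples that will be $\bar s$ and $\bar t$. Let
$v_2,v_3,v_4$ be the standard basis of $\R^3$, and let $r_i=1-v_i\alpha_i$,
where
\[
\alpha_2=(2,0,1),\qquad \alpha_3=(-1,2,3),\qquad \alpha_4=(0,1,2).
\]
Put
\[
P=1-(v_2+2v_3)\alpha_2,\qquad Q=1-v_3(\alpha_3-2\alpha_2),\qquad R=r_4 .
\]
Since $\alpha_2(v_3)=0$, we have $PQ=1-v_2\alpha_2-v_3\alpha_3=r_2r_3$. From
\eqref{eq:g} and \eqref{eq:roots},
\[
1-r_2r_3r_4=\begin{pmatrix}2&-1&-1\\-1&-1&-3\\0&1&2\end{pmatrix},\qquad
(x_2\;x_3\;x_4)=\begin{pmatrix}1&-1&2\\2&-4&7\\-1&2&-3\end{pmatrix}.
\]
The product of these matrices is $\operatorname{diag}(1,-1,1)$, so
$(P,Q,R)\cdot Z$ is the shift of $(r_2,r_3,r_4)$. By
Proposition~\ref{prop:remove}, it suffices to find $s$ satisfying
\eqref{eq:star} for $A=\sigma_1^q\sigma_2^p\sigma_1^{-1}$, with
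$\bar s=(r_2,r_3,r_4)$ and $\bar t=(P,Q,R)$.

The twist regions will be colored by dihedral groups. Given two
root--coroot pairs $(e,\xi)$ and $(e',\xi')$ with $\xi(e')=\xi'(e)=0$, their
\textit{pencil} consists of the reflections $\rho(\psi)$ with root
$e\cos\psi+e'\sin\psi$ and coroot $\xi\cos\psi+\xi'\sin\psi$. These fix
$\ker\xi\cap\ker\xi'$ and act as Euclidean reflections on the plane with
orthonormal basis $e,e'$. Therefore
\begin{equation}
\label{eq:pencil}
\bigl(\rho(\psi),\rho(0)\bigr)\cdot\sigma^k
=\bigl(\rho((k+1)\psi),\rho(k\psi)\bigr).
\end{equation}

Let $V=\R y\oplus\R^3$. For $i=2,3,4$, extend $\alpha_i$ by $\alpha_i(y)=0$ and
put $s_i=1-v_i\alpha_i$. Set
\[
\omega=\frac{\pi}{2p+2},\qquad \theta=\frac{\pi}{2q},\qquad
\kappa=-\tfrac12\cos\omega\cot\theta\neq0 .
\]
Let $T=1-y\eta$, where $\eta$ takes the values $2,\cot\omega,0,h$ on
$y,v_2,v_3,v_4$, and $h$ will be chosen below. Let $\rho$ be the pencil of
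$(v_3,\alpha_3)$ and $(y,\eta)$. The root and coroot of $\rho(\omega)$ are
\[
e=v_3\cos\omega+y\sin\omega,\qquad \xi=\alpha_3\cos\omega+\eta\sin\omega,
\]
and they satisfy $\alpha_2(e)=\xi(v_2)=0$. So we may form the pencil $\rho'$ of
$(\kappa v_2,\kappa^{-1}\alpha_2)$ and $(e,\xi)$. Define $s_1=\rho'(\theta)$.
Its root has a nonzero $y$ component, so the roots of $s$ form a basis.

Put $F=\rho'(\frac\pi2+\theta)$. By \eqref{eq:pencil},
\begin{align*}
s&\xrightarrow{\ \sigma_1^q\ }\bigl(F,\rho(\omega),\rho(0),s_4\bigr)
\xrightarrow{\ \sigma_2^p\ }\bigl(F,T,\rho(\tfrac\pi2-\omega),s_4\bigr)\\
&\xrightarrow{\ \sigma_1^{-1}\ }
\bigl(T,TFT,\rho(\tfrac\pi2-\omega),s_4\bigr)=t .
\end{align*}
Thus $t_1=T$ has root $y$. Applying $T$ to the other roots of $t$, we find
that $t_1W$ is spanned by
\[
f_2=e\cos\theta-\kappa v_2\sin\theta,\qquad
f_3=v_3\sin\omega-y\cos\omega,\qquad f_4=v_4-hy .
\]
The coroot $\alpha_1=\kappa^{-1}\alpha_2\cos\theta+\xi\sin\theta$ vanishes on
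$f_2$ and $f_3$, and
\[
\alpha_1(f_4)=\kappa^{-1}\cos\theta+(3\cos\omega-h\sin\omega)\sin\theta .
\]
Choose $h$ to make this zero. Then \eqref{eq:star} holds, and
$\bar s=(r_2,r_3,r_4)$. The roots of $\bar t$ are
$\bar f_2,\bar f_3,\bar f_4$, which by the choice of $\kappa$ are nonzero
multiples of $v_2+2v_3$, $v_3$, $v_4$. So $\bar t$ has the same root lines and
the same product as $(P,Q,R)$, and equals it by
Proposition~\ref{prop:linear}(a).
\end{proof}

By Propositions~\ref{prop:invariance}, \ref{prop:c1}, and~\ref{prop:c2}, the
closures of $C_1$ and $C_2$ are not transversely isotopic. Together with
Propositions~\ref{prop:normal} and~\ref{prop:prime}, this proves
Theorem~\ref{thm:main}. We note that parity played no part in
Propositions~\ref{prop:c1} and~\ref{prop:c2}, which distinguish $C_1$ from
$C_2$ for all integers $p\geq1$ and $q\geq2$.

\begin{thebibliography}{99}

\bibitem{Bal}
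J.~A. Baldwin, \textit{Comultiplication in link Floer homology and
transversely nonsimple links}, Algebr. Geom. Topol. \textbf{10} (2010),
1417--1436.

\bibitem{BM}
J.~S. Birman and W.~W. Menasco, \textit{Stabilization in the braid groups
II: Transversal simplicity of knots}, Geom. Topol. \textbf{10} (2006),
1425--1452.

\bibitem{Con}
J.~H. Conway, \textit{An enumeration of knots and links, and some of their
algebraic properties}, in Computational Problems in Abstract Algebra,
Pergamon, 1970, 329--358.

\bibitem{Cor}
C.~R. Cornwell, \textit{KCH representations, augmentations, and
$A$-polynomials}, J. Symplectic Geom. \textbf{15} (2017); arXiv:1310.7526.

\bibitem{Cox}
H.~S.~M. Coxeter, \textit{The product of the generators of a finite group
generated by reflections}, Duke Math. J. \textbf{18} (1951), 765--782.

\bibitem{EENS}
T.~Ekholm, J.~Etnyre, L.~Ng, and M.~Sullivan, \textit{Filtrations on the
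knot contact homology of transverse knots}, Math. Ann. \textbf{355} (2013),
1561--1591.

\bibitem{EH}
J.~B. Etnyre and K.~Honda, \textit{Cabling and transverse simplicity},
Ann. of Math. \textbf{162} (2005), 1305--1333.

\bibitem{Heil}
W.~Heil, \textit{Elementary surgery on Seifert fiber spaces}, Yokohama
Math. J. \textbf{22} (1974), 135--139.

\bibitem{Jaco}
W.~Jaco, \textit{Lectures on Three-Manifold Topology}, CBMS Regional
Conference Series in Mathematics 43, Amer. Math. Soc., 1980.

\bibitem{KN}
T.~Khandhawit and L.~Ng, \textit{A family of transversely nonsimple knots},
Algebr. Geom. Topol. \textbf{10} (2010), 293--314; arXiv:0806.1887.

\bibitem{Mon}
J.~M. Montesinos, \textit{Variedades de Seifert que son recubridores
c\'{\i}clicos ramificados de dos hojas}, Bol. Soc. Mat. Mexicana
\textbf{18} (1973), 1--32.

\bibitem{Ng}
L.~Ng, \textit{Combinatorial knot contact homology and transverse knots},
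Adv. Math. \textbf{227} (2011), 2189--2219; arXiv:1010.0451.

\bibitem{NgSurvey}
L.~Ng, \textit{A topological introduction to knot contact homology}, in
Contact and Symplectic Topology, Bolyai Soc. Math. Stud. 26, 2014;
arXiv:1210.4803.

\bibitem{NOT}
L.~Ng, P.~Ozsv\'ath, and D.~Thurston, \textit{Transverse knots distinguished
by knot Floer homology}, J. Symplectic Geom. \textbf{6} (2008), 461--490.

\bibitem{OSh}
S.~Yu. Orevkov and V.~V. Shevchishin, \textit{Markov theorem for transversal
links}, J. Knot Theory Ramifications \textbf{12} (2003), 905--913.

\bibitem{OST}
P.~Ozsv\'ath, Z.~Szab\'o, and D.~Thurston, \textit{Legendrian knots,
transverse knots and combinatorial Floer homology}, Geom. Topol.
\textbf{12} (2008), 941--980.

\bibitem{Wal}
F.~Waldhausen, \textit{\"Uber Involutionen der $3$-Sph\"are}, Topology
\textbf{8} (1969), 81--91.

\bibitem{Wr}
N.~C. Wrinkle, \textit{The Markov theorem for transverse knots},
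arXiv:math/0202055.

\end{thebibliography}

\end{document}
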